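# The Covert Capacity of Continuous-Time AWGN Channels under Spectral Mask Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine the covert capacity, and the whole tradeoff between throughput and secret key, of continuous-time additive white Gaussian noise (AWGN) channels under the spectral masks of Zhang, Bloch, Bakshi, and Jaggi. Under the KL-divergence metric, or under variational distance when each codeword obeys the mask, the capacity has a closed form in terms of an effective bandwidth of the mask. For every mask it exceeds the known pulse amplitude modulation (PAM) bound by more than 13%. Under variational distance with the mask imposed only on the average spectrum, we characterize the throughput region for every bound on the ratio of codeword energies. We also find the exact ratio at which the square-root law fails. Without such a bound, the covert capacity is infinite.

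## I. Introduction

In covert communication, Alice sends a message to Bob, and a warden, Willie, must remain unable to tell whether she transmitted. Over $n$ uses of a memoryless channel she can typically send only $\mathcal O(\sqrt n)$ bits [2], [3]. The constant in this square-root law is known for discrete memoryless and AWGN channels [4]–[6] and for MIMO channels [7]. Later work treats other noise laws [8], non-vanishing error probability [9], second-order terms [10], and the tradeoff with the key length [11].

In continuous time the answer depends on how bandwidth is constrained. With unlimited bandwidth, the square-root law does not hold [12]. Zhang, Bloch, Bakshi, and Jaggi [1] considered signals of duration $T$ whose average spectrum fits a mask. Let $T_0^*$ be the shortest duration of a root raised cosine pulse that fits the mask. Their main theorem shows that PAM conveys $r\sqrt T$ nats, with

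$$r=\frac{N_w}{N_b}\sqrt{\frac{2}{T_0^*}}\;Q^{-1}\Big(\frac{1-\delta}{2}\Big). \tag{1}$$

They obtained an order-wise converse when the ratio of codeword energies is small, and asked whether $\omega(\sqrt{WT})$ bits are impossible in general. We know of no later improvement of either bound. This paper determines the throughput region of their model.

1. If each codeword fits the mask, the capacity is (1) with $1/T_0^*$ replaced by an explicit effective bandwidth $B\ge 3\sqrt3/(4T_0^*)$ (Theorem 1 and Proposition 1).
2. If only the average spectrum must fit, and codeword energies differ by a factor of at most $\kappa$, the region is described by a Gaussian location mixture with one coordinate per band of the mask (Theorem 2).
3. The square-root law holds if and only if $\kappa$ is below an explicit threshold (Theorem 3). In particular, the question of [1] has a negative answer under variational distance.
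4. Under KL-divergence the answer is positive, with no assumption on the energies. The capacity is $(N_w/N_b)\sqrt{\delta B}$ (Theorem 4).

Theorem 5 extends these results to peak constraints measured against the mean in-band level.

The proofs draw on several earlier ideas.

1. The achievability follows the resolvability approach of [4], with binary signalling on parallel channels as in [7]. That energy spread over a very large bandwidth is undetectable is the phenomenon behind [12].
2. The converse uses one power detector per band. A weighted power detector appears in [7]. Here the detectors are built from time- and band-limiting operators and combined nonlinearly, through a Gaussian limit experiment in the sense of Le Cam [13].
3. Codebooks that mix energy levels were used for non-vanishing error probability in [6], [9]. A footnote in [1] observes that one very energetic codeword can dominate the average spectrum. Theorem 3 quantifies this effect exactly.

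## II. Preliminaries and System Model

### A. Notation

Logarithms are natural, $Q(\cdot)$ is the standard normal tail function, and $[a]^+=\max\{a,0\}$. We write $\mathbb V$ for variational distance and $\mathbb D$ for KL-divergence. The Fourier transform of $x$ is $\hat x$, and $\|x\|^2$ is its energy. For a vector $p$ with nonnegative entries, $|p|=\sum_jp_j$. All limits are as $T\to\infty$ unless stated otherwise.

### B. White Gaussian Noise

Bob and Willie observe the input in white Gaussian noise of intensities $N_b/2$ and $\sigma^2\triangleq N_w/2$. The projections of the noise on orthonormal functions are i.i.d. Gaussian with these variances. The projection of the output on any finite-dimensional space containing the codewords is a sufficient statistic, as in [1, Lemma 5].

Let $Q_x$ be the law of Willie's observation $Z$ for input $x$, and let $\mathbb E_0$ denote expectation under $Q_0$. Put
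$$L_x=dQ_x/dQ_0=\exp\big((2\langle x,Z\rangle-\|x\|^2)/N_w\big).$$
With $\beta_x=\|x\|^2/N_w$,

$$\log L_x\sim\mathcal N(\beta_x,2\beta_x)\ \text{ under }Q_x,\qquad Q_0(\log L_x>\gamma)\le e^{-\gamma}. \tag{2}$$

Bob's counterparts $P_x$ and $L^b_x$ satisfy (2) with $N_b$ in place of $N_w$.

### C. System Model

The model is that of [1].

1) *Code.* A code consists of real signals $x_{ms}\in L^2[0,T]$, indexed by a uniform message $m\in\{1,\dots,M\}$ and a uniform shared key $s\in\{1,\dots,K\}$. A silent Alice sends $0$.

2) *Reliability.* Bob knows $s$ and outputs a message or the symbol $0$. The error probability $P_{\rm err}$ is the sum of two terms: the maximum over $s$ of the message-averaged error probability, and the probability of a nonzero output when Alice is silent.

3) *Covertness.* Let $\widehat Q=(MK)^{-1}\sum_{m,s}Q_{x_{ms}}$. The smallest sum of Willie's two error probabilities is $1-\mathbb V(\widehat Q,Q_0)$.

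4) *Spectral mask.* Fix $W>0$, $0<\alpha_1<\dots<\alpha_l$, $V_1\ge\dots\ge V_l>0$, and $0\le\eta_1\le\dots\le\eta_l$ with $0<\eta_l<1$. (No nonzero time-limited signal is compatible with $\eta_l=1$.) Let $\widehat E(f)=(MK)^{-1}\sum_{m,s}|\hat x_{ms}(f)|^2$. The code *fits the mask* if, for every $i$,

- (M1) $\widehat E(f)<V_i\max_{f'}\widehat E(f')$ whenever $|f|\ge\alpha_iW$;
- (M2) $\int_{-\alpha_iW}^{\alpha_iW}\widehat E\ge\eta_i\int_{\mathbb R}\widehat E$.

5) *Two refinements.* A code fits the mask *codeword-wise* if, in addition, every $|\hat x_{ms}|^2$ satisfies (M1) and (M2). It is *$\kappa$-balanced* if its largest and smallest energies satisfy $E_{\max}\le\kappa E_{\min}$. The value $\kappa=\infty$ means no restriction, which is the main model of [1].

6) *Throughput pairs.* Fix $\delta\in(0,1)$. A pair $(r,r_K)$ with $r>0$ and $r_K\ge0$ is *achievable* if some sequence of codes fitting the mask satisfies
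$$\liminf\frac{\log M}{\sqrt T}\ge r,\quad\limsup\frac{\log K}{\sqrt T}\le r_K,\quad P_{\rm err}\to0,\quad\limsup\mathbb V(\widehat Q,Q_0)\le\delta .$$
The covert capacity is the supremum of $r$ over achievable pairs.

### D. Energy Profiles and Effective Bandwidth

Set $\alpha_0=0$. For $j\le l$, let $I_j=\{f:\alpha_{j-1}W\le|f|<\alpha_jW\}$, which has measure $b_j=2(\alpha_j-\alpha_{j-1})W$. Let $I_{l+1}$ be the rest of the frequency axis, and let $\Pi_j$ be the ideal filter with passband $I_j$. The *profile* of $x$ is the vector $p(x)\in\mathbb R_+^{l+1}$ with entries $p_j(x)=\|\Pi_jx\|^2/\sqrt T$.

Condition (M2) says that the mean profile of the code lies in the closed convex cone
$$\mathcal P=\{p\in\mathbb R_+^{l+1}:\ p_1+\dots+p_i\ge\eta_i|p|\ \text{ for all }i\le l\}.$$
A profile is *strictly feasible* if all $l$ inequalities are strict. One such profile is $q=(1,0,\dots,0)$.

Define the *effective bandwidth* $B$ by

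$$\frac1B=\min\Big\{\sum_{j\le l}\frac{p_j^2}{b_j}:\ p\in\mathcal P,\ |p|=1\Big\}, \tag{3}$$

and let $p^*$ attain the minimum. Define also $d(p),u\in\mathbb R_+^l$ and a scalar $D_r$ by
$$d_j(p)=\frac{\sqrt2\,p_j}{N_w\sqrt{b_j}},\qquad u_j=p_j^*\sqrt{\frac B{b_j}},\qquad D_r=\sqrt{\frac2B}\,\frac{N_br}{N_w}.$$
Note that $\|u\|=1$ and $\|d(N_br\,p^*)\|=D_r$.

**Lemma 1.** *(a) For all $p\in\mathcal P$, we have $\langle u,d(p)\rangle\ge\sqrt{2/B}\,|p|/N_w$.*

*(b) Let $F$ be the least concave majorant of the points $(0,0)$ and $(2\alpha_iW,\eta_i)$, $i\le l$. Then*
$$\frac1B=\int_0^{2\alpha_lW}F'(y)^2\,dy .$$

The proof is in Appendix A. For $l=1$, it gives $B=2\alpha_1W/\eta_1^2$.

## III. Achievability Scheme and Main Results

### A. Multitone Signalling

On $[0,T]$, the functions $\psi_0=T^{-1/2}$ and $\psi_k(t)=\sqrt{2/T}\cos(\pi kt/T)$, $k\ge1$, are orthonormal. Direct integration gives

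$$|\hat\psi_k(f)|\le\sqrt{\frac2T}\,\min\Big\{T,\ \frac1{\pi\,\big||f|-k/(2T)\big|}\Big\}. \tag{4}$$

Let $g=T^{-1/2}$. For $j\le l$, let $\mathcal J_j$ be the set of $k$ with $\alpha_{j-1}W+g\le k/(2T)\le\alpha_jW-g$. Let $\mathcal J_{l+1}$ consist of the first $\lceil T^2\rceil$ indices with $k/(2T)\ge\alpha_lW+g$. Put $n_j=|\mathcal J_j|$, so that $n_j/T\to b_j$ for $j\le l$.

A *waveform of type $p$* is a signal

$$x=T^{-1/8}\psi_0+\sum_{j=1}^{l+1}x^{(j)},\qquad x^{(j)}=a_j\sum_{k\in\mathcal J_j}\varepsilon_k\psi_k,\qquad a_j^2=\frac{p_j\sqrt T}{n_j}, \tag{5}$$

with signs $\varepsilon_k=\pm1$. Its energy is exactly $|p|\sqrt T+T^{-1/4}$. The first term has vanishing energy, but it produces a spectral line that takes care of (M1). We call $x$ *clean* if $\sum_j\|x^{(j)}-\Pi_jx^{(j)}\|^2\le T^{1/4}$. All our codewords are clean waveforms.

### B. Main Results

Write $k(r)=[N_b/N_w-1]^+\,r$.

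**Theorem 1.** *A pair $(r,r_K)$ is achievable by codes that fit the mask codeword-wise if and only if*
$$r\le C_{\mathbb V}\triangleq\frac{N_w}{N_b}\sqrt{2B}\;Q^{-1}\Big(\frac{1-\delta}2\Big)\qquad\text{and}\qquad r_K\ge k(r).$$
*Codes whose codewords all have the same energy suffice.*

When only the average spectrum is constrained, Alice may mix profiles. Let $G\sim\mathcal N(0,I_l)$, and let $\ell_d(G)=\exp(\langle d,G\rangle-\|d\|^2/2)$. For a probability measure $\mu$ on $\mathbb R_+^{l+1}$ and $\theta\in[0,\infty]$, define
$$\Lambda_{\mu,\theta}=\int_{|p|\le\theta}\ell_{d(p)}(G)\,\mu(dp),\qquad v(\mu,\theta)=\mathbb E\,[1-\Lambda_{\mu,\theta}]^+ .$$
Thus $v(\mu,\infty)$ is the variational distance between $\mathcal N(0,I_l)$ and the mixture $\int\mathcal N(d(p),I_l)\,\mu(dp)$. For finite $\theta$, profiles with $|p|>\theta$ count as detected with certainty.

**Theorem 2.** *Let $1\le\kappa<\infty$. A pair $(r,r_K)$ is achievable by $\kappa$-balanced codes if and only if some probability measure $\mu$ on $\mathbb R_+^{l+1}$ satisfies*

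$$N_br\le|p|\le\kappa N_br\ \ \mu\text{-a.s.},\qquad\int p\,\mu(dp)\in\mathcal P,\qquad v\big(\mu,N_w(r+r_K)\big)\le\delta. \tag{6}$$

The conditions (6) are convex in $\mu$. Let $C_\kappa$ denote the covert capacity of $\kappa$-balanced codes.

**Theorem 3.** *Let $\kappa\in[1,\infty]$ and*
$$\kappa^*=\frac{\eta_l}{1-\eta_l}\cdot\frac{1-\delta}{\delta}.$$

*(a) If $\kappa\ge\kappa^*$, then $(r,r_K)$ is achievable by $\kappa$-balanced codes if and only if $r_K\ge k(r)$. In particular, $C_\kappa=\infty$.*

*(b) If $\kappa<\kappa^*$, then $C_{\mathbb V}\le C_\kappa<\infty$.*

*(c) For each fixed $\kappa<\infty$, $C_\kappa/C_{\mathbb V}\to1$ as $\delta\to0$.*

The order-wise converse in [1] assumes $\kappa<\frac{\eta_l}{1-\eta_l}\big(\frac{1-\delta}{1+\delta}\big)^2$. Theorem 3 gives the exact range. It also shows that equal energies do not restore the square-root law when $\eta_l\le\delta$.

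### C. Comparison with PAM

**Proposition 1.** *If a real unit-energy pulse $\phi$ of duration $T_0$ satisfies (M2), then $B\ge3\sqrt3/(4T_0)$.*

*Proof.* Beckner's sharp Hausdorff–Young inequality [14] states that $\|\hat\phi\|_4^4\le\frac4{3\sqrt3}\|\phi\|_{4/3}^4$. Hölder's inequality gives $\|\phi\|_{4/3}^4\le T_0$. The vector with entries $\int_{I_j}|\hat\phi|^2$ is feasible in (3). By Cauchy–Schwarz,
$$\frac1B\le\sum_{j\le l}\frac1{b_j}\Big(\int_{I_j}|\hat\phi|^2\Big)^2\le\|\hat\phi\|_4^4\le\frac{4T_0}{3\sqrt3}.\qquad\square$$

The codes of Theorem 1 are admissible in the model of [1]. They therefore improve (1) by a factor of at least $(3\sqrt3/4)^{1/2}>1.13$ for every mask. The same holds if the root raised cosine is replaced by any other time-limited pulse.

## IV. Proof of Achievability

**Proposition 2.** *Let $r>0$, $r_K\ge0$, and $\theta<N_w(r+r_K)$. Let $\mu$ have finitely many atoms $p^i$, with masses $\mu_i>0$ and $|p^i|>N_br$, and suppose that its mean is strictly feasible. For all large $T$, there are codes with the following properties.*

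1. *They fit the mask, and do so codeword-wise if $\mu$ is a point mass.*
2. *$E_{\max}/E_{\min}\le\max_i|p^i|/\min_i|p^i|$.*
3. *$\log M/\sqrt T\to r$, $\log K/\sqrt T\to r_K$, and $P_{\rm err}\to0$.*
4. *$\limsup\mathbb V(\widehat Q,Q_0)\le v(\mu,\theta)$.*

Take $M=\lceil e^{r\sqrt T}\rceil$ and $K=\lceil e^{r_K\sqrt T}\rceil$. Split the messages into classes of sizes $M_i$ with $M_i/M\to\mu_i$. For $m$ in class $i$ and every $s$, draw $x_{ms}$ independently and uniformly from the clean waveforms of type $p^i$. Property 2 is immediate.

### A. Analysis of the Spectrum

**Lemma 2.** *Fix $p$. With independent uniform signs, the waveform (5) is clean with probability at least $1-|p|T^{-1/4}$. Uniformly over clean waveforms of type $p$,*
$$p(x)\to p,\qquad|\hat x(0)|^2=T^{3/4},\qquad\sup_{|f|\ge\alpha_1W}|\hat x(f)|^2=\mathcal O(\sqrt T\log^2T).$$

*Proof.* For $k\in\mathcal J_j$, (4) gives $\|\psi_k-\Pi_j\psi_k\|^2\le8/(\pi^2Tg)\le T^{-1/2}$. Cross terms vanish on averaging over the signs, so $\sum_j\|x^{(j)}-\Pi_jx^{(j)}\|^2$ has mean at most $|p|$. Markov's inequality gives the first claim.

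For clean $x$,
$$\Pi_jx-x^{(j)}=T^{-1/8}\Pi_j\psi_0-(x^{(j)}-\Pi_jx^{(j)})+\sum_{i\ne j}\Pi_j\big(x^{(i)}-\Pi_ix^{(i)}\big)$$
has norm $\mathcal O(T^{1/8})$. Since $\|x^{(j)}\|^2=p_j\sqrt T$, we get $p(x)\to p$.

For $k\ge1$ we have $\hat\psi_k(0)=0$, so $\hat x(0)=T^{3/8}$. Finally, (4) shows that the sum of $|\hat\psi_k(f)|$ over the $\mathcal O(T^2)$ tones in use is $\mathcal O(\sqrt T\log T)$, uniformly in $f$. Each $a_j$ is $\mathcal O(T^{-1/4})$, and the $\psi_0$ term contributes $o(1)$ when $|f|\ge\alpha_1W$. $\square$

By Lemma 2, every codeword and the whole code satisfy (M1) for large $T$. The mean profile of the code tends to the mean of $\mu$, so (M2) holds as well. If $\mu$ is a point mass, (M2) holds for each codeword. These conclusions hold for every realization of the code, and they remain true if some keys are deleted. This proves Property 1.

### B. Analysis of Covertness

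Let $\tilde L_p$ be the average of $L_x$ over the clean waveforms of type $p$.

**Lemma 3.** *Under $Q_0$, $\tilde L_p$ converges in law to $\ell_{d(p)}(G)$, jointly over any finite set of types. Moreover, $\mathbb E_0\tilde L_p^2$ is bounded. The analogous second moment for Bob is also bounded.*

*Proof.* Let $L_p^\circ$ be the average of $L_x$ over all signs. By Lemma 2, $\tilde L_p\le(1+o(1))L_p^\circ$ and $\mathbb E_0|\tilde L_p-L_p^\circ|\to0$. It therefore suffices to treat $L_p^\circ$.

Put $\xi_k=\langle Z,\psi_k\rangle/\sigma$, which are i.i.d. standard normal under $Q_0$. Put $c_j=a_j/\sigma$ and $c_0=T^{-1/8}/\sigma$. Then
$$L_p^\circ=e^{c_0\xi_0-c_0^2/2}\prod_{j=1}^{l+1}\prod_{k\in\mathcal J_j}e^{-c_j^2/2}\cosh(c_j\xi_k).$$
The first factor tends to $1$ in probability. For all real $y$, $\log\cosh y=y^2/2-y^4/12+\mathcal O(y^6)$. The logarithm of the factor for band $j$ is therefore
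$$c_j^2\sqrt{\frac{n_j}2}\cdot\frac{\sum_{k\in\mathcal J_j}(\xi_k^2-1)}{\sqrt{2n_j}}-\frac{n_jc_j^4}4+o_P(1).$$
Here $c_j^2\sqrt{n_j/2}$ tends to $d_j(p)$ for $j\le l$, and to $0$ for $j=l+1$. The normalized sums do not depend on $p$ and converge to independent standard normal variables. This proves the joint convergence.

Finally,
$$\mathbb E_0(L_p^\circ)^2=e^{c_0^2}\prod_j\cosh(c_j^2)^{n_j}\le\exp\Big(c_0^2+\sum_jn_jc_j^4/2\Big),$$
which is bounded. The same computation applies with $N_b$. $\square$

The next lemma is a form of the resolvability bounds of [15], [16]. Appendix B gives a proof.

**Lemma 4.** *Let $X_1,\dots,X_n$ be i.i.d. on a finite set of signals of energy at most $E$. Put $\widehat Q_n=n^{-1}\sum_iQ_{X_i}$ and $\widetilde Q=\mathbb E\,Q_{X_1}$. If $\log n\ge E/N_w+2t$, then for every $\rho\in(0,1]$,*
$$\mathbb E\,\mathbb D(\widehat Q_n\|\widetilde Q)\le e^{-t}+\rho^{-1}\exp(-\rho t+\rho^2E/N_w).$$

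Let $\widehat L_i$ be the average of $L_{x_{ms}}$ over the $M_iK$ codewords of class $i$. If $|p^i|\le\theta$, Lemma 4 applies to this class with $t$ a positive multiple of $\sqrt T$. The bound tends to zero when $\rho$ is a small constant. By Pinsker's inequality, $\mathbb E\,\mathbb E_0|\widehat L_i-\tilde L_{p^i}|\to0$.

Dropping the other classes can only increase $[1-d\widehat Q/dQ_0]^+$. Hence, by Lemma 3,

$$\mathbb E\,\mathbb V(\widehat Q,Q_0)\le\mathbb E\,\mathbb E_0\Big[1-\sum_{i:\,|p^i|\le\theta}\frac{M_i}M\widehat L_i\Big]^+\longrightarrow v(\mu,\theta). \tag{7}$$

### C. Analysis of Reliability

Choose $r'$ with $r<r'<\min_i|p^i|/N_b$, and put $\gamma=r'\sqrt T$. Bob outputs $m$ if it is the only message with $\log L^b_{x_{ms}}>\gamma$, and outputs $0$ otherwise. There are three error events.

- The transmitted codeword fails the test. By (2) and Chebyshev's inequality, this has probability $\mathcal O(T^{-1/2})$.
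- Alice is silent and some codeword passes. By (2), this has probability at most $Me^{-\gamma}$.
- Alice transmits and another codeword passes. After averaging over the transmitted codeword, Bob's observation is independent of the other codewords. Its density with respect to $P_0$ has bounded second moment by Lemma 3. By Cauchy–Schwarz, this event has probability $\mathcal O((Me^{-\gamma})^{1/2})$.

Let $\epsilon_s$ be the sum of the error probabilities for an active and a silent Alice under key $s$. Let $\bar\epsilon$ be its average over $s$. We have shown that $\mathbb E\bar\epsilon\le\epsilon_T$ for some positive $\epsilon_T\to0$.

Put $J=\mathbb V(\widehat Q,Q_0)$. Choose a realization of the code for which

$$J+\bar\epsilon/\sqrt{\epsilon_T}\le\mathbb EJ+\sqrt{\epsilon_T}. \tag{8}$$

For this code $J\le\mathbb EJ+o(1)$ and $\bar\epsilon\to0$. Now delete the keys with $\epsilon_s>\sqrt{\bar\epsilon}$. They form a fraction $\zeta\le\sqrt{\bar\epsilon}$ of all keys. The remaining code has $P_{\rm err}\le2\sqrt{\bar\epsilon}$, and its variational distance differs from $J$ by at most $\zeta$. With (7), this proves Proposition 2. $\square$

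### D. Achievability in Theorems 1 and 2

Let $\mu$ satisfy (6), put $\theta=N_w(r+r_K)$, and fix a small $\xi>0$. We modify $\mu$ in two steps.

First, replace each $p$ by $(1-\xi)p+\xi|p|q$. This preserves $|p|$ and makes the mean strictly feasible.

Second, partition the support into finitely many Borel cells of diameter at most $\xi$, each contained in $\{|p|\le\theta\}$ or in $\{|p|>\theta\}$. Move the mass of each cell to its barycenter. This preserves the mean, the bounds on $|p|$, and the side of $\theta$ on which each cell lies.

Both steps move points by $\mathcal O(\xi)$. Since $\mathbb E|\ell_d-\ell_{d'}|\le\|d-d'\|$, they change $v(\mu,\theta)$ by $\mathcal O(\xi)$. Apply Proposition 2 with the pair $(r-\xi,r_K+2\xi)$, and then let $\xi\to0$ sufficiently slowly with $T$. This proves achievability in Theorem 2.

For Theorem 1, let $\mu$ be the point mass at $N_br\,p^*$. The condition $r_K\ge k(r)$ gives $N_br\le\theta$, so $v(\mu,\theta)=1-2Q(D_r/2)$. This is at most $\delta$ exactly when $r\le C_{\mathbb V}$. The two steps keep $\mu$ a point mass, so the codes have equal energies and fit the mask codeword-wise. $\square$

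## V. Converse

Throughout Subsections A–D, we fix a sequence of codes achieving $(r,r_K)$. In particular, $M\to\infty$. The codewords are arbitrary elements of $L^2[0,T]$.

### A. Codeword Energies and the Key

**Lemma 5.** *For each $\xi\in(0,1)$, the fraction of codewords with energy below $(1-\xi)N_b\log M$ tends to zero.*

*Proof.* Put $\gamma=(1-\xi/2)\log M$, and let $\mathcal D_{ms}$ be the decoding regions. For a codeword $x=x_{ms}$ of such low energy, (2) and Chebyshev's inequality give
$$P_x(\mathcal D_{ms})\le P_x(\log L_x^b>\gamma)+e^\gamma P_0(\mathcal D_{ms})\le\frac8{\xi^2\log M}+e^\gamma P_0(\mathcal D_{ms}).$$
For fixed $s$ the regions are disjoint. Summing over $m$ bounds the fraction by $P_{\rm err}+8/(\xi^2\log M)+M^{-\xi/2}$. $\square$

**Lemma 6.** *For $\xi\in(0,1)$, let*
$$\mathcal E=\Big\{\max_{m,s}\log L_{x_{ms}}>(1+\xi/2)\log(MK)\Big\}.$$
*Then $Q_0(\mathcal E)\to0$. Moreover, $Q_x(\mathcal E)\to1$ uniformly over codewords $x$ of energy at least $(1+\xi)N_w\log(MK)$.*

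*Proof.* The union bound and (2) give $Q_0(\mathcal E)\le(MK)^{-\xi/2}$. For the stated codewords, $\beta_x$ exceeds the threshold by at least $\xi\beta_x/4$. Chebyshev's inequality gives $1-Q_x(\mathcal E)\le32/(\xi^2\beta_x)$, and $\beta_x\ge\log(MK)$. $\square$

Suppose that $r_K<k(r)$. Then
$$\limsup\frac{\log(MK)}{\log M}\le1+\frac{r_K}r<\frac{N_b}{N_w}.$$
For small $\xi$, Lemmas 5 and 6 give $\widehat Q(\mathcal E)\to1$ and $Q_0(\mathcal E)\to0$. Hence $\mathbb V(\widehat Q,Q_0)\to1$ and $\mathbb D(\widehat Q\|Q_0)\to\infty$. Under either metric, and regardless of the mask, we conclude that

$$r_K\ge k(r). \tag{9}$$

### B. A Bank of Power Detectors

Let $\mathcal H$ be a finite-dimensional subspace of $L^2[0,T]$ containing the codewords. Willie's projection on $\mathcal H$ is $Z=x+Z_0$, with $Z_0\sim\mathcal N(0,\sigma^2I_{\mathcal H})$.

For $j\le l$, let $A_j$ be the compression of $\Pi_j$ to $\mathcal H$. Thus $0\preceq A_j\preceq I$, and $\langle x,A_jx\rangle=p_j(x)\sqrt T$ for $x\in\mathcal H$. Define $R(z)\in\mathbb R^l$ by
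$$R_j(z)=\frac{\langle z,A_jz\rangle-\sigma^2\operatorname{tr}A_j}{\sigma^2\sqrt{2b_jT}}.$$
Expanding the quadratic form gives

$$R(x+Z_0)=R(Z_0)+d(p(x))+\Delta_x,\qquad\Delta_{x,j}=\frac{2\langle A_jx,Z_0\rangle}{\sigma^2\sqrt{2b_jT}}. \tag{10}$$

Both $R(Z_0)$ and $\Delta_x$ have mean zero.

**Lemma 7.** *The spaces $\mathcal H$ can be chosen so that the following hold.*

*(a) For every $t\in\mathbb R^l$, $\log\mathbb E\exp\langle t,R(Z_0)\rangle\to\|t\|^2/2$. In particular, $R(Z_0)$ converges in law to $G$.*

*(b) For all $w\in[0,1]^l$ and $x\in\mathcal H$, $\mathbb E\langle w,\Delta_x\rangle^2\le C\langle w,d(p(x))\rangle/\sqrt T$. The constant $C$ depends only on the mask.*

The proof is in Appendix C.

### C. Converse for Theorem 1

Fix a small $\xi>0$, and put $y_x=\langle u,d(p(x))\rangle$. Every codeword has its profile in $\mathcal P$. By Lemmas 1(a) and 5, all but a vanishing fraction of the codewords satisfy $y_x\ge(1-2\xi)D_r$.

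For these codewords, Lemma 7(b) shows that $\langle u,\Delta_x\rangle\ge-\xi y_x$ except with probability $\mathcal O(T^{-1/2})$, uniformly in $x$. By (10), outside this exceptional event,
$$\langle u,R(Z)\rangle\ge\langle u,R(Z_0)\rangle+(1-3\xi)D_r.$$

Let Willie declare a transmission when $\langle u,R(Z)\rangle>D_r/2$. Lemma 7(a) gives
$$\delta\ge Q\big(D_r/2-(1-3\xi)D_r\big)-Q(D_r/2).$$
Letting $\xi\to0$ yields $\delta\ge1-2Q(D_r/2)$, that is, $r\le C_{\mathbb V}$. Together with (9), this proves Theorem 1. $\square$

### D. Converse for Theorem 2

**1) A limiting law of profiles.** The code may use more energy than the throughput $r$ requires, so we rescale it. Put
$$\rho_T=\frac{\max\{E_{\min}/N_b,\ \log M\}}{\sqrt T},\qquad\lambda=\min\{1,\ r/\rho_T\}.$$
Let $\mu_T$ be the empirical law of $\lambda p(x_{ms})$. Its mean lies in $\mathcal P$. It is supported on the compact set $\{|p|\le\kappa N_br\}$, because $E_{\max}\le\kappa N_b\rho_T\sqrt T$.

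By Lemma 5, all but a vanishing fraction of the codewords have energy at least $(1-\xi)N_b\rho_T\sqrt T$. Also $\lambda\rho_T\to r$, since $\liminf\rho_T\ge r$. Along a subsequence, $\mu_T$ therefore converges weakly to a measure $\mu$ satisfying the first two conditions of (6).

**2) Willie's test.** Put $\theta=N_w(r+r_K)$. Fix $\xi\in(0,1)$ and a Lipschitz function $\varphi:\mathbb R^l\to[0,1]$. Using an independent copy $Z_0'$ of $Z_0$, Willie forms
$$Z'=\sqrt\lambda\,Z+\sqrt{1-\lambda}\,Z_0'.$$
This has the law of his observation for the input $\sqrt\lambda\,x$. He declares a transmission with probability $\max\{\mathbf 1_{\mathcal E},\varphi(R(Z'))\}$, where $\mathcal E$ is the event of Lemma 6 for the original observation.

By Lemmas 6 and 7(a), his false alarm probability tends to $\mathbb E\varphi(G)$.

**3) The detection probability.** A codeword with $\lambda|p(x)|>(1+2\xi)\theta$ has energy at least
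$$(1+2\xi)N_w(r+r_K)\sqrt T/\lambda\ge(1+2\xi)N_w\big(\log M+r_K\sqrt T\big).$$
For large $T$ this is at least $(1+\xi)N_w\log(MK)$. By Lemma 6, such codewords are detected with probability tending to one, uniformly.

Any other codeword is detected with probability at least $\mathbb E\varphi(G+d(\lambda p(x)))-o(1)$, by (10) and Lemma 7. The error term is uniform because the rescaled profiles are bounded and all translates of $\varphi$ have the same Lipschitz constant.

The overall detection probability is thus at least $\int h_\xi\,d\mu_T-o(1)$, where
$$h_\xi(p)=\begin{cases}1,&|p|>(1+2\xi)\theta,\\ \mathbb E\varphi(G+d(p)),&\text{otherwise.}\end{cases}$$
This function is bounded and lower semicontinuous, so $\liminf\int h_\xi\,d\mu_T\ge\int h_\xi\,d\mu$. Subtract the false alarm probability and let $\xi\downarrow0$. Since $\mathbb E\varphi(G+d)=\mathbb E[\varphi(G)\ell_d(G)]$, we obtain
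$$\delta\ge\mu(|p|>\theta)+\mathbb E\big[\varphi(G)(\Lambda_{\mu,\theta}-1)\big].$$

Now let $\varphi$ approximate the indicator of $\{\Lambda_{\mu,\theta}>1\}$. Using $\mathbb E\Lambda_{\mu,\theta}=\mu(|p|\le\theta)$, we get
$$\delta\ge1-\mathbb E\Lambda_{\mu,\theta}+\mathbb E[\Lambda_{\mu,\theta}-1]^+=v(\mu,\theta).$$
This is the third condition of (6). $\square$

### E. Proof of Theorem 3

Put $E=N_br$.

**(a)** Necessity is (9). For sufficiency, let $\kappa'=\max\{1,\kappa^*\}\le\kappa$, and put
$$\omega=\frac{\eta_l}{\eta_l+\kappa'(1-\eta_l)}\le\delta .$$
Let $\mu$ have mass $\omega$ at $(\kappa'E,0,\dots,0)$ and mass $1-\omega$ at $(0,\dots,0,E)$. Its mean has exactly a fraction $\eta_l$ of its energy in $I_1$, so it lies in $\mathcal P$.

The second atom has $d=0$. It also satisfies $|p|\le\theta=N_w(r+r_K)$, because $r_K\ge k(r)$. Hence $\Lambda_{\mu,\theta}\ge1-\omega$ and $v(\mu,\theta)\le\omega\le\delta$. Theorem 2 applies with $\kappa'$.

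**(b)** The lower bound follows from Theorem 1. For the upper bound, let $\mu$ satisfy (6). For any unit vector $w$ and any real $\tau$, a half-space test gives

$$\delta\ge v(\mu,\infty)\ge\int Q\big(\tau-\langle w,d(p)\rangle\big)\,\mu(dp)-Q(\tau). \tag{11}$$

Since $\kappa<\kappa^*$, we can fix $t\in(0,\eta_l)$ so small that
$$\omega_t\triangleq\frac{\eta_l-t}{\eta_l-t+\kappa(1-\eta_l)}>\delta.$$

Let $a(p)=p_1+\dots+p_l$. The function $a(p)-\eta_l|p|$ has nonnegative mean under $\mu$. It is at most $(1-\eta_l)\kappa E$ on the support of $\mu$, and at most $-(\eta_l-t)E$ where $a(p)\le tE$. Therefore $\mu(a>tE)\ge\omega_t$.

Take $w_j=\sqrt{b_j/(2\alpha_lW)}$, so that $\langle w,d(p)\rangle=a(p)/(N_w\sqrt{\alpha_lW})$. With $\tau=tE/(2N_w\sqrt{\alpha_lW})$, (11) gives $\delta\ge\omega_t-2Q(\tau)$. Hence
$$C_\kappa\le\frac{2N_w}{tN_b}\sqrt{\alpha_lW}\;Q^{-1}\Big(\frac{\omega_t-\delta}2\Big)<\infty .$$

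**(c)** Use (11) with $w=u$ and $\tau=0$. On the support of $\mu$, the variable $y=\langle u,d(p)\rangle$ lies in $[0,cD_r]$, where $c$ depends only on $\kappa$ and the mask. Its mean is at least $D_r$ by Lemma 1(a).

The function $\chi(y)=1/2-Q(y)$ is concave on $[0,\infty)$ and vanishes at $0$. Hence $\delta\ge\int\chi(y)\,d\mu\ge\chi(cD_r)/c$. As $\delta\to0$, this gives $D_r\le(1+o(1))\sqrt{2\pi}\,\delta$.

The value $r=C_{\mathbb V}$ is achievable, and it has $D_r=2\chi^{-1}(\delta/2)=(1+o(1))\sqrt{2\pi}\,\delta$. $\square$

## VI. Extension to the KL-Divergence Metric

We now replace the covertness condition by $\limsup\mathbb D(\widehat Q\|Q_0)\le\delta$, for any $\delta>0$. For this metric, [1] achieves $r=(N_w/N_b)\sqrt{\delta/T_0^*}$.

**Theorem 4.** *Under the KL-divergence metric, $(r,r_K)$ is achievable if and only if*
$$r\le\frac{N_w}{N_b}\sqrt{\delta B}\qquad\text{and}\qquad r_K\ge k(r).$$
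*The region is unchanged if the codes must have equal energies and fit the mask codeword-wise.*

The first condition is equivalent to $D_r^2/2\le\delta$.

### A. Achievability

Use the random code of Section IV with the single type $p=N_br\,((1-\xi)p^*+\xi q)$ and the pair $(r-\xi,r_K+2\xi)$. Let $\widetilde Q=\mathbb E\widehat Q$. Then
$$\mathbb E\,\mathbb D(\widehat Q\|Q_0)=\mathbb E\,\mathbb D(\widehat Q\|\widetilde Q)+\mathbb E_0[\tilde L_p\log\tilde L_p].$$
The first term tends to zero by Lemma 4. By Lemma 3, $\tilde L_p\log\tilde L_p$ is uniformly integrable, and the second term tends to $\|d(p)\|^2/2=D_r^2/2+\mathcal O(\xi)$.

Select a code by (8) with $J=\mathbb D(\widehat Q\|Q_0)$, and delete keys as before. Let $\widehat Q'$ be the resulting output law. It is a component of weight $1-\zeta$ in the mixture $\widehat Q$, so
$$(1-\zeta)\,\mathbb D(\widehat Q'\|Q_0)\le\mathbb D(\widehat Q\|Q_0)+H_b(\zeta),$$
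where $H_b$ is the binary entropy. Since $\zeta\to0$, it remains only to let $\xi\to0$ slowly with $T$.

### B. Converse

Let $\bar p\in\mathcal P$ be the mean profile of the code. Lemma 5 gives $\liminf|\bar p|\ge N_br$. By (10), $R(Z)$ has mean $d(\bar p)$ under $\widehat Q$. The Donsker–Varadhan inequality, applied to $D_r\langle u,R\rangle$, gives
$$\mathbb D(\widehat Q\|Q_0)\ge D_r\langle u,d(\bar p)\rangle-\log\mathbb E_0\,e^{D_r\langle u,R\rangle}\ge D_r^2-\frac{D_r^2}2-o(1).$$
The last step uses Lemmas 1(a) and 7(a). Thus $D_r^2/2\le\delta$, and (9) completes the proof. $\square$

## VII. Extension to Peak Constraints Relative to the In-Band Level

The levels $V_i$ do not appear in Theorems 1–4, because a line of vanishing energy raises the maximum in (M1). A stricter mask compares emissions with the mean level in the first band:

- (M1′) $\widehat E(f)<V_i\,b_1^{-1}\int_{I_1}\widehat E$ whenever $|f|\ge\alpha_iW$.

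Define
$$\mathcal P'=\{p\in\mathcal P:\ p_{i+1}/b_{i+1}\le V_i\,p_1/b_1\ \text{ for }1\le i<l\},$$
and let $B'$ be given by (3) with $\mathcal P'$ in place of $\mathcal P$. In this section, "codeword-wise" means that the code fits the mask and every codeword has its profile in $\mathcal P'$.

**Theorem 5.** *With (M1′) in place of (M1), Theorems 1–4 hold with $\mathcal P'$ and $B'$ in place of $\mathcal P$ and $B$.*

*Proof.* Integrating (M1′) over $I_{i+1}$ shows that the mean profile lies in $\mathcal P'$. This is a closed convex subcone of $\mathcal P$, and Lemma 1(a) holds for it with the same proof. All the converses therefore carry over.

The profile $q$ satisfies the new inequalities strictly, and the measure used for Theorem 3(a) has its mean in $\mathcal P'$. It remains to verify (M1′) for the codes of Section IV. There the mean $\bar p$ of $\mu$ is now strictly feasible for $\mathcal P'$, and $\bar p_1>0$.

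Bessel's inequality gives $\sum_k|\hat\psi_k(f)|^2\le T$. Suppose first that the signs are unconditioned, and let $|f|\ge\alpha_iW$. By (4) and the guard bands, $\psi_0$ and the tones in bands $j\le i$ contribute $\mathcal O(1)$ to $\mathbb E\widehat E(f)$. The other tones contribute at most
$$\sqrt T\Big(\max_{i<j\le l}\bar p_j/b_j+o(1)\Big),$$
where an empty maximum is $0$. This maximum is strictly smaller than $V_i\bar p_1/b_1$. Conditioning on clean waveforms multiplies the bound by at most $1+o(1)$.

Let $\widehat\Sigma$ be the empirical second-moment matrix of the codewords in the basis $(\psi_k)$. The codewords are independent and have energy $\mathcal O(\sqrt T)$. In Frobenius norm, therefore, $\mathbb E\|\widehat\Sigma-\mathbb E\widehat\Sigma\|_F^2=\mathcal O(T/(MK))$. By Bessel's inequality again,
$$\Xi\triangleq\sup_f|\widehat E(f)-\mathbb E\widehat E(f)|\le T\,\|\widehat\Sigma-\mathbb E\widehat\Sigma\|_F ,$$
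so $\mathbb E\Xi\to0$.

Add $\Xi$ to the left side of (8) and $\mathbb E\Xi$ to the right side. The selected code then also has $\Xi=\mathcal O(1)$. Deleting keys multiplies $\widehat E$ by at most $1+o(1)$. By Lemma 2, the mean level in $I_1$ is $\sqrt T(\bar p_1/b_1+o(1))$. Hence (M1′) holds for large $T$. $\square$

## VIII. Conclusion

We have determined the achievable pairs of throughput and key rate for continuous-time AWGN channels under spectral masks. Under KL-divergence, and under variational distance with a codeword-wise mask, the mask enters only through its effective bandwidth. Under variational distance with an averaged mask, the square-root law holds exactly when the permitted energy ratio is below $\kappa^*$. In that range the characterization is variational rather than in closed form. All the results are first order, and second-order terms remain open.

## Appendix A: Proof of Lemma 1

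(a) The feasible set in (3) is convex. Optimality of $p^*$ therefore gives
$$\sum_{j\le l}\frac{p_j^*p_j}{b_j}\ge\sum_{j\le l}\frac{(p_j^*)^2}{b_j}=\frac1B$$
for every feasible $p$. Multiply by $\sqrt{2B}/N_w$ and use homogeneity.

(b) Let $h_j$ be the slope of $F$ on $[2\alpha_{j-1}W,2\alpha_jW]$, and put $h_{l+1}=0$. The slopes are nonnegative and non-increasing, and $F(2\alpha_iW)=\eta_i$ whenever $h_i>h_{i+1}$. For feasible $p$, summation by parts gives
$$\sum_{j\le l}h_jp_j=\sum_{i\le l}(h_i-h_{i+1})(p_1+\dots+p_i)\ge\sum_{i\le l}(h_i-h_{i+1})F(2\alpha_iW)=\sum_{j\le l}h_j^2b_j .$$
By Cauchy–Schwarz, $\sum_{j\le l}p_j^2/b_j\ge\sum_{j\le l}h_j^2b_j=\int F'^2$. The profile $(h_1b_1,\dots,h_lb_l,1-\eta_l)$ is feasible and attains equality. $\square$

## Appendix B: Proof of Lemma 4

Let $\tilde L=d\widetilde Q/dQ_0$, and let $Z\sim Q_{X_1}$ given the codewords. By symmetry and Jensen's inequality over $X_2,\dots,X_n$,
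$$\mathbb E\,\mathbb D(\widehat Q_n\|\widetilde Q)\le\mathbb E\log\Big(1+\frac{L_{X_1}(Z)}{n\tilde L(Z)}\Big).$$
Write the fraction as $ab$, with $a=e^{-t}/\tilde L(Z)$ and $b=e^tL_{X_1}(Z)/n$. Then
$$\log(1+ab)\le\log(1+a)+\log(1+b)\le a+b^\rho/\rho .$$
The marginal law of $Z$ is $\widetilde Q$, so $\mathbb Ea=e^{-t}$. By (2),
$$\mathbb Eb^\rho\le e^{\rho t}n^{-\rho}\exp\big((\rho+\rho^2)E/N_w\big)\le\exp(-\rho t+\rho^2E/N_w).\qquad\square$$

## Appendix C: Proof of Lemma 7

(a) The compression $\bar A_j$ of $\Pi_j$ to $L^2[0,T]$ has kernel $k_j(t-t')$, where $k_j$ is the inverse Fourier transform of $\mathbf 1_{I_j}$. It is Hilbert–Schmidt. By dominated convergence and Plancherel's theorem,
$$\frac1T\operatorname{tr}(\bar A_i\bar A_j)=\int\Big[1-\frac{|\tau|}T\Big]^+k_i(\tau)k_j(\tau)\,d\tau\longrightarrow b_j\,\mathbf 1\{i=j\}.$$
Compressions to increasing finite-dimensional subspaces with dense union converge in Hilbert–Schmidt norm. We can therefore choose $\mathcal H$, containing the codewords, so that $|\operatorname{tr}(A_iA_j)-\operatorname{tr}(\bar A_i\bar A_j)|\le1$ for all $i,j\le l$.

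Fix $t\in\mathbb R^l$, and let $A=\sum_jt_jA_j/\sqrt{2b_j}$. Its eigenvalues $\nu_k$ are bounded uniformly in $T$, and $\operatorname{tr}(A^2)/T\to\|t\|^2/2$. The variable $\langle t,R(Z_0)\rangle$ has the law of $T^{-1/2}\sum_k\nu_k(\xi_k^2-1)$, with $\xi_k$ i.i.d. standard normal. For large $T$, its log-moment generating function at $1$ is
$$\sum_k\Big(-\frac12\log\Big(1-\frac{2\nu_k}{\sqrt T}\Big)-\frac{\nu_k}{\sqrt T}\Big)=\big(1+\mathcal O(T^{-1/2})\big)\frac{\operatorname{tr}(A^2)}T\longrightarrow\frac{\|t\|^2}2 .$$

(b) Since $0\preceq A_j\preceq I$, we have $\|A_jx\|^2\le\langle x,A_jx\rangle=p_j(x)\sqrt T$. Hence
$$\mathbb E\Delta_{x,j}^2\le\frac{2p_j(x)}{\sigma^2b_j\sqrt T}=\sqrt{\frac8{b_j}}\;\frac{d_j(p(x))}{\sqrt T}.$$
The claim follows from $\langle w,\Delta_x\rangle^2\le l\sum_jw_j\Delta_{x,j}^2$. $\square$
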